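\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\Ent{Ent}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\step[1]{\par\smallskip\textbf{#1\textsuperscript{o}}\;\;}

\begin{document}

\title[A converse and an improvement of the Hartman--Wintner theorem]{A converse and an improvement of the Hartman--Wintner theorem, and applications to convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

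\begin{abstract}
We determine, for an arbitrary L\'evy exponent $\psi$, when the bound $\re\psi'\geq\re\psi$ forces the convolution semigroup with exponent $\psi'$ to have densities. Up to an absolute constant, this happens from the time at which $e^{-t\psi}$ becomes integrable, and no earlier. For logarithmic lower bounds we show that Plancherel's theorem does not give the true threshold: there is an absolute $\vartheta<1/2$ such that every infinitely divisible law on $\R^n$ with Fourier decay $|\xi|^{-\gamma}$, $\gamma>\vartheta n$, has a density of positive Besov smoothness. For small $\gamma$, the least possible Hausdorff dimension of such a law is of order $\gamma\log(n/\gamma)$. In particular, no singular infinitely divisible law of positive dimension is a Salem measure.
\end{abstract}

\maketitle

A Markovian convolution semigroup $P_tf=f*\mu_t$ on $\R^n$ is described by its characteristic exponent $\psi$,
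\[
\int e^{i\xi\cdot x}\,\mu_t(dx)=e^{-t\psi(\xi)},\quad \xi\in\R^n .
\]
K\"uhn and Schilling \cite{ks} reduce the smoothing properties of $P_t$ in Besov and Triebel--Lizorkin spaces to the regularity of the density of $\mu_t$. To obtain a density they use the condition of Hartman and Wintner \cite{hw}, which is $\kappa(\psi)=\infty$ in the notation
\[
\kappa(\psi):=\liminf_{|\xi|\to\infty}\frac{\re\psi(\xi)}{\log|\xi|},
\qquad
\tau(\psi):=\inf\{t>0;\ e^{-t\re\psi}\in L_1\}\leq\frac{n}{\kappa(\psi)}.
\]
The reason is Plancherel's theorem: $\mu_t$ has a density as soon as $t>\tau(\psi)/2$.

Characterizing the absolutely continuous infinitely divisible laws is an old open problem, see \cite{hw,tucker,orey,kallenberg,as} and \cite[Section 27]{sato}. The work closest to ours is that of Knopova and Schilling \cite{knop}, who relate the Hartman--Wintner condition and its rearranged form to the existence of \emph{smooth} and of \emph{bounded continuous} densities. Neither condition is necessary for mere existence, as the Gamma semigroup shows. This leaves two questions. Can a lower bound on $\re\psi$ produce densities when Fourier inversion does not? And does infinite divisibility improve the $L_2$-threshold, which is optimal for general measures by Salem's theorem \cite{salem}?

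The first question is answered in Section~\ref{converse}. Let $t^*(\psi)$ be the supremum of all $t\geq0$ such that $\mu_t'$ fails to be absolutely continuous for some exponent $\psi'$ with $\re\psi'\geq\re\psi$ near infinity. We prove that
\begin{equation}\label{main}
c\,\tau(\psi)\leq t^*(\psi)\leq\tfrac12\,\tau(\psi)
\end{equation}
for \emph{every} exponent $\psi$, with an absolute constant $c>0$. No monotonicity, isotropy or scaling is assumed, and the values $0$ and $\infty$ are allowed. If $0<\tau(\psi)<\infty$, there are even exponents within a factor $1+\eps$ of $\re\psi$ whose laws are singular for small times.

Section~\ref{below} answers the second question. Fourier decay $|\xi|^{-\gamma}$ guarantees dimension $\min\{2\gamma,n\}$ for a general measure. An infinitely divisible law always does better, by an unbounded factor as $\gamma/n\to0$, and we find the exact order of the gain. As a consequence, $P_t$ starts to smooth in all Besov and Triebel--Lizorkin spaces strictly before the time $n/(2\kappa(\psi))$.

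\section{Function spaces and exponents}

We use the notation of \cite{ks}. Thus $(\phi_j)_{j\geq0}$ is a dyadic resolution of unity with $\sum_{j\leq l}\phi_j=1$ on $B(0,2^l)$, and $A^s_{p,q}$, $A\in\{B,F\}$, are the Besov and Triebel--Lizorkin spaces. We call $P_t$ \emph{smoothing} if $\|\phi_j(D)\mu_t\mid L_1\|$ decays geometrically in $j$. Then $\mu_t$ has a density in $B^u_{1,1}$ for some $u>0$, and the convolution inequality \cite[Theorem 2.2]{ks} gives
\begin{equation}\label{caloric}
\|P_tf\mid A^{s+u}_{p,q}\|\leq C\,\|f\mid A^s_{p,q}\|,\quad s\in\R,\ p,q\in[1,\infty].
\end{equation}

All semigroups consist of probability measures. If $\psi$ is an exponent, then so is $\re\psi$. A real exponent has the form
\begin{equation}\label{lk}
\psi(\xi)=\tfrac12\,\xi\cdot Q\xi+\psi_J(\xi),\qquad \psi_J(\xi)=\int(1-\cos y\cdot\xi)\,\nu(dy),
\end{equation}
where $Q$ is positive semidefinite and $\int 1\wedge|y|^2\,\nu(dy)<\infty$. The functions $\sqrt\psi$ and $\sqrt{\psi_J}$ are even and subadditive, and $\psi_J(\xi)=o(|\xi|^2)$ at infinity. A finite or infinite sequence $(y_j)$ in $\R^n$ is \emph{admissible} if $\sum_j1\wedge|y_j|^2<\infty$. It defines the real exponent
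\[
\Phi(\xi):=\sum_j(1-\cos y_j\cdot\xi).
\]

We need one functional inequality. Let $\mu$ be the convolution of a centred Gaussian law with covariance $\sigma^2I$ and a compound Poisson law with L\'evy measure $\nu$. Set $\Ent_\mu F=\int F\log F\,d\mu-\int F\,d\mu\,\log\int F\,d\mu$ and $\Delta_yF=F(\cdot+y)-F$. For positive $F\in C^1\cap L_1(\mu)$,
\begin{equation}\label{lsi}
\Ent_\mu F\leq\frac{\sigma^2}{2}\int\frac{|\nabla F|^2}{F}\,d\mu+\iint\Delta_yF\cdot\Delta_y\log F\,d\mu\,\nu(dy).
\end{equation}
This is the tensor product of the logarithmic Sobolev inequalities of Gross \cite{gross} and Wu \cite{wu}.

\section{A singularity test for random series}

The following auxiliary result turns divergence of a Fourier integral into singularity. Its proof moves an integrability exponent and a smoothing parameter at the same time, which is Gross's method \cite{gross}. The related problem of comparing $L_1$- and $L_\infty$-smoothing for Gaussian laws on tori goes back to Saloff-Coste, cf.\ \cite{sc}.

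\begin{proposition}\label{test}
Let $(y_j)$ be admissible, $0<a\leq1/6$ and $L:=2+\log(1/a)$. If $e^{-110aL\Phi}\notin L_1$, then the law with characteristic function $e^{-2a\Phi}$ is singular.
\end{proposition}

\begin{proof}
For $0<r\leq1/2$, the law $G_r(k)=\frac{1-r}{1+r}r^{|k|}$ on $\mathbb Z$ has characteristic function
\begin{equation}\label{geom}
\Big(1+\frac{2r(1-\cos s)}{(1-r)^2}\Big)^{-1}
=\exp\Big(-\sum_{k\neq0}\frac{r^{|k|}}{|k|}(1-\cos ks)\Big)\geq e^{-8r(1-\cos s)}.
\end{equation}
Denote by $\varrho_r$ the law of $\sum_jN_jy_j$, where the $N_j$ are independent with law $G_r$. The series converges in law by \eqref{geom}. Let $g_\eps$ be the Gaussian density with covariance $\eps I$, and put $\delta:=1/(4L)$. We claim that
\begin{equation}\label{product}
\int(\varrho_{ea}*g_{e\eps})^{1+\delta}\,dx\cdot\int(\varrho_a*g_\eps)^{1-\delta}\,dx\leq1,\quad\eps>0.
\end{equation}

\step1 Suppose first that $(y_j)$ is finite. For $\lambda\in[0,1]$ and $|\theta|\leq\delta$ set
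\[
r=ae^\lambda,\quad\sigma^2=\eps e^\lambda,\quad u=\varrho_r*g_{\sigma^2},\quad v_{jk}=u(\cdot+ky_j),\quad Z(\theta,\lambda)=\int u^{1+\theta}\,dx.
\]
Since $G_r(l+k)\leq r^{-|k|}G_r(l)$, we have
\begin{equation}\label{ratio}
|\log(v_{jk}/u)|\leq|k|\log(1/r)\leq|k|\log(1/a).
\end{equation}
The Gaussian mixture $u$ decays exponentially. By H\"older's inequality, each of its derivatives in $(x,\lambda)$ is bounded by $C_\eta u^{1-\eta}$ for every $\eta\in(0,1)$. These facts and \eqref{ratio} justify the differentiations, summations and integrations by parts below.

From \eqref{geom} we get $\partial_\lambda u=\frac12\sigma^2\Delta u+\sum_j\sum_{k\neq0}r^{|k|}(v_{jk}-u)$. For $\theta\neq0$, pairing $k$ with $-k$ gives $\partial_\lambda Z=-\theta(1+\theta)I$, where
\[
I:=\frac{\sigma^2}2\int u^{\theta-1}|\nabla u|^2\,dx+\frac12\sum_j\sum_{k\neq0}r^{|k|}\int(v_{jk}-u)\,\frac{v_{jk}^\theta-u^\theta}{\theta}\,dx\geq0.
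\]
Now apply \eqref{lsi} to $\mu=u\,dx$ and $F=u^\theta$. The same pairing yields
\[
\frac{\Ent_\mu u^\theta}{\theta^2}\leq\frac{\sigma^2}2\int u^{\theta-1}|\nabla u|^2\,dx
+\frac12\sum_j\sum_{k\neq0}\frac{r^{|k|}}{|k|}\int(u+v_{jk})\log\frac{v_{jk}}u\cdot\frac{v_{jk}^\theta-u^\theta}{\theta}\,dx.
\]
With $w=\log(v_{jk}/u)$ we have $(u+v_{jk})w=(v_{jk}-u)\,w\coth(w/2)$. By \eqref{ratio},
\[
0\leq w\coth(w/2)\leq2+|w|\leq|k|L.
\]
Hence $\Ent_\mu u^\theta\leq\theta^2LI$.

\step2 Observe that $\partial_\theta(\theta^{-1}\log Z)=\Ent_\mu u^\theta/(\theta^2Z)$. Along the line $\lambda=2L(\theta+\delta)$ we therefore obtain
\[
\frac{d}{d\theta}\,\frac{\log Z}{\theta}\leq\frac IZ\,\big(L-2L(1+\theta)\big)\leq0,\quad0<|\theta|\leq\delta.
\]
The function $\theta^{-1}\log Z$ extends continuously to $\theta=0$ because $Z$ is smooth and $Z(0,\lambda)=1$. Comparing its values at $\theta=\pm\delta$ gives $Z(\delta,1)Z(-\delta,0)\leq1$, which is \eqref{product}. For an infinite sequence, the densities belonging to the partial sums converge pointwise, and \eqref{product} follows from Fatou's lemma.

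\step3 Assume that the law with characteristic function $e^{-2a\Phi}$ is not singular. By \eqref{geom} it is a convolution factor of $\varrho_a$. Thus $\varrho_a\geq b(x)\,dx$ for some $0\leq b\leq1$ with $\int b>0$, and so
\[
\int(\varrho_a*g_\eps)^{1-\delta}\geq\int b*g_\eps=\int b.
\]
By \eqref{product}, the functions $\varrho_{ea}*g_{e\eps}$ are bounded in $L_{1+\delta}$ uniformly in $\eps$. The Hausdorff--Young inequality and monotone convergence show that the characteristic function of $\varrho_{ea}$ belongs to $L_{1+4L}$. Since $8e(1+4L)\leq110L$, it follows from \eqref{geom} that $e^{-110aL\Phi}\in L_1$.
\end{proof}

\section{A converse of the Hartman--Wintner theorem}\label{converse}

We can now state our first main result.

\begin{theorem}\label{thm-converse}
There is an absolute constant $c>0$ with the following property. Let $\psi$ be any exponent on $\R^n$, let $\eps\in(0,1]$, and let $t_0>0$ be such that $e^{-t_0\re\psi}\notin L_1$. Then there is a real exponent $\psi'$ such that
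\begin{equation}\label{sandwich}
\re\psi(\xi)\leq\psi'(\xi)\leq(1+\eps)\Big(\re\psi(\xi)+\frac n{t_0}\log|\xi|\Big)\quad\text{for large }|\xi|,
\end{equation}
and $\mu_t'$ is singular for all $t\leq ct_0/\log(2/\eps)$. If $e^{-2t_0\re\psi}\in L_1$, the logarithmic term in \eqref{sandwich} can be omitted.
\end{theorem}

Taking $\eps=1$ and $t_0\uparrow\tau(\psi)$ proves the lower bound in \eqref{main}. The upper bound is Plancherel's theorem. If $0<\tau(\psi)<\infty$, the last sentence of the theorem applies with $t_0=\frac23\tau(\psi)$. This gives the following characterization.

\begin{corollary}\label{cor-converse}
For every exponent $\psi$ the following are equivalent.
\begin{enumerate}
\item Every semigroup with $\re\psi'\geq\re\psi$ near infinity has densities for all $t>0$.
\item Every such semigroup has bounded continuous densities for all $t>0$.
\item $\tau(\psi)=0$; equivalently, $\{\re\psi\leq T\}$ has Lebesgue measure $e^{o(T)}$ as $T\to\infty$.
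\end{enumerate}
If $\tau(\psi)<\infty$ and $\eps>0$, it suffices in \textup{(i)} to consider real $\psi'$ with $\re\psi\leq\psi'\leq(1+\eps)\re\psi$ near infinity.
\end{corollary}

The idea of the proof is to replace the L\'evy measure by a random sample of atoms without changing the size of the exponent. It is borrowed from the random Cayley graphs of Alon and Roichman \cite{ar} and from Karger's sampling of cuts \cite{karger}. Here the integrability of $e^{-2\psi}$ takes the place of the union bound.

\begin{lemma}\label{sample}
Let $\psi$ be a real exponent as in \eqref{lk} with $e^{-2\psi}\in L_1$. Let $0<\eta\leq1/4$ and $m:=\eta^2/64$. There is an admissible sequence such that $\tilde\psi(\xi):=\frac12\xi\cdot Q\xi+m\Phi(\xi)$ satisfies
\[
(1-\eta)\psi(\xi)\leq\tilde\psi(\xi)\leq(1+\eta)\psi(\xi)\quad\text{for large }|\xi|.
\]
\end{lemma}

\begin{proof}
Let $(y_j)$ be a Poisson point process with intensity $\nu/m$. It is almost surely admissible. For $|z|\leq1/2$ and $0\leq w\leq2$ we have $e^{zw}-1\leq(z+2z^2)w$. The exponential formula for Poisson processes thus gives
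\[
\E\exp\Big(\frac zm\big(\tilde\psi(\xi)-\psi(\xi)\big)\Big)\leq\exp\Big(\frac{2z^2}m\,\psi(\xi)\Big).
\]
Choosing $z=\pm\eta/8$, we find
\[
\E\int\exp\Big(\frac\eta{8m}\Big(|\tilde\psi-\psi|-\frac\eta2\psi\Big)\Big)\,d\xi\leq2\int e^{-2\psi}\,d\xi<\infty.
\]
Fix an admissible realization for which the integral on the left is finite. There is then a constant $C$ such that every unit ball contains a point where $|\tilde\psi-\psi|\leq\frac\eta2\psi+C$.

By subadditivity, the oscillations of $\psi^{1/2}$ and $\tilde\psi^{1/2}$ on unit balls are uniformly bounded. As $e^{-2\psi}\in L_1$, this also shows that $\psi(\xi)\to\infty$. Consequently, $\limsup_{|\xi|\to\infty}|\tilde\psi/\psi-1|\leq\eta/2$.
\end{proof}

The next lemma enlarges an exponent just enough for Lemma~\ref{sample} to apply.

\begin{lemma}\label{enlarge}
Let $\psi$ be a real exponent with $e^{-\psi}\notin L_1$. There is a real exponent $\chi$ with $\chi(\xi)\leq n\log|\xi|+O(1)$ at infinity such that $e^{-(\psi+\chi)}\notin L_1$ and $e^{-2(\psi+\chi)}\in L_1$.
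\end{lemma}

\begin{proof}
The function $M(R):=\int_{|\xi|\leq R}e^{-\psi}\,d\xi$ increases continuously from $0$ to $\infty$. We first show that it is doubling. Let $B=B(0,R/2)$ and $K=\mathbf 1_B*\mathbf 1_B$. Both $K$ and $e^{-\psi}$ are positive definite, and so
\[
\int K(\xi-\xi_0)e^{-\psi(\xi)}\,d\xi\leq\int Ke^{-\psi}\,d\xi\leq|B|\,M(R),\quad\xi_0\in\R^n.
\]
Since $K\geq2^{-n}|B|$ on $B$, covering $B(0,2R)$ by translates of $B$ gives $M(2R)\leq C_nM(R)$.

Define $R_k$ by $M(R_k)=e^k$, $k\geq1$. By doubling, the number of $R_k$ in an interval $[R,2R]$ is bounded independently of $R$. Hence
\[
\chi(\xi):=\sum_{k\geq1}\big(1-e^{-|\xi|^2/R_k^2}\big)
\]
is a real exponent, and $\chi(\xi)=k+O(1)$ on $\{R_k\leq|\xi|<R_{k+1}\}$. The integral of $e^{-\psi}$ over this shell is $(e-1)e^k$. This proves both integrability statements. The growth bound follows from $M(R)\leq C_nR^n$.
\end{proof}

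\begin{proof}[Proof of Theorem~\ref{thm-converse}]
\step1 After replacing $\psi$ by $t_0\re\psi$ and rescaling time, we may assume that $\psi$ is real and $t_0=1$. Put $\psi_1:=\psi$ if $e^{-2\psi}\in L_1$, and $\psi_1:=\psi+\chi$ with $\chi$ from Lemma~\ref{enlarge} otherwise. Apply Lemma~\ref{sample} to $\psi_1$ with $\eta=\eps/4$, so that $m=2^{-10}\eps^2$, and define
\[
\psi':=\tilde\psi/(1-\eta).
\]
Near infinity we have $\psi_1\leq\psi'\leq(1+\frac23\eps)\psi_1$. This gives \eqref{sandwich}, without the logarithmic term if $\psi_1=\psi$. Moreover, $e^{-\tilde\psi/2}\notin L_1$ because $\tilde\psi\leq2\psi_1$ near infinity.

\step2 To remove the Gaussian part, let $V:=\ker Q$. For $\xi\in V$ and $\zeta\in V^\perp$, subadditivity of $\sqrt\Phi$ and $\Phi(\zeta)=o(|\zeta|^2)$ show that
\[
\tilde\psi(\xi+\zeta)\geq\tfrac12\zeta\cdot Q\zeta+\tfrac m2\Phi(\xi)-m\Phi(\zeta)\geq\tfrac m2\Phi(\xi)+c'|\zeta|^2-C
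\]
for some $c'>0$. As $e^{-\tilde\psi/2}\notin L_1$, we conclude that $V\neq\{0\}$ and $e^{-m\Phi/4}\notin L_1(V)$.

\step3 Put $a:=tm$. The orthogonal projection of $\mu_t'$ onto $V$ is a convolution factor of the law on $V$ with characteristic function $e^{-2a\Phi}$. By Proposition~\ref{test}, applied in $V$, this law is singular if $a\leq1/6$ and $110a(2+\log(1/a))\leq m/4$. The latter condition reads
\[
440\,t\,\big(2+\log(1/t)+\log(2^{10}\eps^{-2})\big)\leq1.
\]
Both conditions hold for $0<t\leq c/\log(2/\eps)$ if $c$ is a small absolute constant. A convolution factor of a singular law is singular, and so is every law with a singular projection. Thus $\mu_t'$ is singular.
\end{proof}

The criterion of Corollary~\ref{cor-converse} is strictly weaker than the Hartman--Wintner condition.

\begin{example}
On $\R$, let $\psi(\xi)=\sum_{j\geq2}\sqrt j\,(1-\cos(2\pi2^{-j}\xi))$. Then $\psi(2^k)=O(\sqrt k)$, and so $\kappa(\psi)=0$. If the binary digits of $\xi>0$ in positions $j-1$ and $j-2$ differ, the $j$th term is at least $\sqrt j$. The set of these $j$ determines $\lfloor\xi\rfloor$. Hence $\int_0^\infty e^{-t\psi}\leq\prod_j(1+e^{-t\sqrt j})<\infty$ for all $t>0$, that is, $\tau(\psi)=0$.
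\end{example}

\section{Regularity below the $L_2$-threshold}\label{below}

In this section $\psi$ is any exponent, not necessarily real, and $\kappa\in(0,\infty)$ satisfies $\kappa\leq\kappa(\psi)$. Then $|e^{-t\psi(\xi)}|\leq|\xi|^{-\gamma+o(1)}$ with $\gamma:=\kappa t$. Our second main result improves on what this decay gives for a general measure.

\begin{theorem}\label{thm-below}
There is an absolute constant $c_0\in(0,1/4)$ such that the following holds. Put
\[
\gamma_*:=\min\{\gamma,c_0n\},\qquad d:=2\gamma+\frac{\gamma_*}{300}\log\frac n{\gamma_*}.
\]
\begin{enumerate}
\item $\mu_t(E)=0$ for every Borel set $E$ with $\dim_HE<\min\{d,n\}$.
\item If $d>n$, then $P_t$ is smoothing. In particular, there is an absolute $\vartheta<1/2$ such that $\mu_t$ has a density and \eqref{caloric} holds for some $u>0$ whenever $\gamma>\vartheta n$.
\item If $\psi$ is real, then $P_t$ is smoothing whenever $\gamma>\frac14(1+\log2)\,n=0.423\ldots n$.
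\end{enumerate}
\end{theorem}

The Fourier dimension of $\mu_t$ is $\min\{2t\kappa(\psi),n\}$. If it lies in $(0,n)$, then by (i) it is strictly smaller than the Hausdorff dimension. If it equals $n$, then $\mu_t$ has a density by (ii). This proves the assertion on Salem measures in the abstract.

The logarithm in $d$ has a combinatorial origin. We realize $\mu_t$ by choosing a few increments from a much larger independent family, and show that the sum remembers a fixed proportion of the choice. The first lemma is in the spirit of Pisier's extraction of quasi-independent sets \cite{pisier}. Its proof uses minimal representations, as in \cite{nr}.

\begin{lemma}\label{dissociated}
Let $z_1,\dots,z_k$ be elements of an abelian group with at least $(5/3)^k$ distinct subset sums. Then there is $J\subseteq\{1,\dots,k\}$ with $|J|\geq k/15$ such that the sums $\sum_{i\in S}z_i$, $S\subseteq J$, are pairwise distinct.
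\end{lemma}

\begin{proof}
Order $\mathbb N_0^k$ first by $|\alpha|=\sum\alpha_i$ and then lexicographically. Call $\alpha$ \emph{minimal} if it is the first vector which gives the value $\sum\alpha_iz_i$. The order is compatible with addition. Therefore, if $\alpha$ is minimal and $\beta\leq\alpha$ coordinatewise, then $\beta$ is minimal. In particular, the subsets of the support of a minimal vector have distinct sums.

Every subset sum is represented by a minimal $\alpha$ with $|\alpha|\leq k$. Exactly $\binom kj^2$ vectors have $|\alpha|\leq k$ and a support of size $j$. If all minimal vectors had supports of size less than $k/15$, the number of subset sums would be at most
\[
\Big(\sum_{j\leq k/15}\binom kj\Big)^2\leq e^{2kH(1/15)}<(5/3)^k.
\]
Here $H(x)=-x\log x-(1-x)\log(1-x)$, and $2H(1/15)<1/2<\log(5/3)$.
\end{proof}

\begin{lemma}\label{split}
Let $0<\gamma=\kappa t<n/4$. For all large $R$ there is a decomposition $\mu_t=\rho+\rho'$ into positive measures such that
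\[
\rho'(\R^n)\leq R^{-\gamma/1000}
\quad\text{and}\quad
\sup_x\rho(B(x,1/R))\leq R^{-\frac{\gamma}{240}\log\frac{n}{4\gamma}+o(1)}.
\]
\end{lemma}

\begin{proof}
Set
\[
k:=\Big\lceil\frac n2\log R\Big\rceil,\qquad N:=\Big\lfloor\frac\gamma8\log R\Big\rfloor,\qquad h:=\frac8{\kappa\log R}.
\]
Let $Y_1,\dots,Y_k$ be independent with law $\mu_h$, and round $Y_i$ to a nearest point $Z_i$ of $R^{-1}\mathbb Z^n$. Write $Y_S=\sum_{i\in S}Y_i$, and define $Z_S$ likewise.

\step1 We show that there are many subset sums. Esseen's concentration inequality \cite{esseen} states that
\[
\mathbb P(|W|\leq r)\leq C_nr^n\int_{|\xi|\leq1/r}|\E e^{i\xi\cdot W}|\,d\xi.
\]
If $Z_S=Z_{S'}$, then $|Y_S-Y_{S'}|\leq r:=\sqrt n\,k/R$. For large $R$ and $|\xi|\geq\sqrt R$ we have $h\re\psi(\xi)\geq2$. Splitting the integral at $|\xi|=\sqrt R$ gives
\[
\mathbb P(Z_S=Z_{S'})\leq C_n\big(k^nR^{-n/2}+e^{-2|S\triangle S'|}\big).
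\]
Let $\Pi$ be the proportion of all $4^k$ pairs $(S,S')$ for which $Z_S=Z_{S'}$. For large $R$,
\[
\E\,\Pi\leq C_n\Big(k^ne^{-k}+\Big(\frac{1+e^{-2}}2\Big)^k\Big)\leq0.57^k.
\]
Thus $\Pi\leq0.6^k$ outside an event of probability at most $0.95^k$. When $\Pi\leq0.6^k$, the Cauchy--Schwarz inequality gives at least $(5/3)^k$ distinct sums $Z_S$. Lemma~\ref{dissociated} then provides a set $J$, which we choose as a function of $Z_1,\dots,Z_k$.

\step2 Let $S$ be an independent, uniformly distributed $N$-element subset of $\{1,\dots,k\}$. Then $Y_S$ has law $\mu_{Nh}$. Given the $Y_i$, the number $l=|S\cap J|$ is hypergeometric with mean at least $N/15$. The Chernoff bound, which also holds without replacement \cite{hoeffding}, shows that $l<N/30$ has probability at most $e^{-N/120}$. Hence the event
\[
\Omega:=\{\Pi\leq0.6^k,\ l\geq N/30\}
\]
satisfies $\mathbb P(\Omega^c)\leq0.95^k+e^{-N/120}\leq R^{-\gamma/1000}$ for large $R$.

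\step3 Condition on the $Y_i$ and on $S\setminus J$. This determines whether $\Omega$ occurs, and leaves $S\cap J$ uniformly distributed among the $l$-element subsets of $J$. These subsets have distinct sums. On $\Omega$, every value of $Z_S$ therefore has conditional probability at most
\[
\binom{|J|}{l}^{-1}\leq\Big(\frac l{|J|}\Big)^l\leq\Big(\frac{15N}k\Big)^l\leq\Big(\frac{4\gamma}n\Big)^{N/30}.
\]
The condition $Y_S\in B(x,1/R)$ leaves at most $(2k+3)^n=R^{o(1)}$ values for $Z_S$. Splitting the law of $Y_S$ according to $\Omega$ and $\Omega^c$ gives the required decomposition for $\mu_{Nh}$. Finally, $Nh\leq t$, and both bounds are preserved by convolution with $\mu_{t-Nh}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-below}]
Removing the jumps of size greater than $1$ changes $\psi$ by a bounded function, and all conclusions pass from a convolution factor to $\mu_t$. We may thus assume that $\mu_t$ has a first moment.

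\step1 Choose $c_0$ so small that
\[
\frac1{240}\log\frac1{4s}\geq2+\frac1{300}\log\frac1s,\quad0<s\leq c_0.
\]
Apply Lemma~\ref{split} at the time $t_*:=\gamma_*/\kappa$ with $R=2^j$. Then $\phi_j(D)\mu_t=g_j+b_j$, where
\[
g_j:=\phi_j(D)(\rho*\mu_{t-t_*}),\qquad b_j:=\phi_j(D)(\rho'*\mu_{t-t_*}).
\]
For the finitely many small $j$ we take $b_j=0$. The kernel of $\phi_j(D)$ decays rapidly, so that
\[
\|\phi_j(D)\rho\mid L_2\|^2\leq\|\phi_j(D)\rho\mid L_1\|\,\|\phi_j(D)\rho\mid L_\infty\|\leq C2^{jn}\sup_x\rho(B(x,2^{-j})).
\]
By Plancherel's theorem, convolution with $\mu_{t-t_*}$ multiplies this bound by at most $2^{-2j(\gamma-\gamma_*)+o(j)}$. Hence
\begin{equation}\label{pieces}
\|g_j\mid L_2\|^2\leq2^{j(n-d)+o(j)},\quad\|b_j\mid L_1\|\leq C2^{-j\gamma_*/1000},\quad\|b_j\mid L_\infty\|\leq C2^{jn}.
\end{equation}

\step2 Proof of (ii). The first moments of $|\phi_j(D)\mu_t|$ are bounded uniformly in $j$. Splitting at $|x|=2^{j\eps}$, we get
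\begin{equation}\label{local}
\|\phi_j(D)\mu_t\mid L_1\|\leq C2^{j\eps n/2}\|g_j\mid L_2\|+\|b_j\mid L_1\|+C2^{-j\eps}.
\end{equation}
If $d>n$ and $\eps$ is small, this decays geometrically by \eqref{pieces}. One can take $\vartheta=\frac12-\frac{c_0}{600}\log\frac1{c_0}$.

\step3 Proof of (i). Fix $0<\alpha<\alpha'<\min\{d,n\}$. For $r=2^{-l}$ let $E_l:=\{x;\ \mu_t(B(x,r))>r^\alpha\}$. A maximal $2r$-separated subset $\{x_i\}$ of $E_l$ has at most $r^{-\alpha}$ points. Choose a Schwartz function $K\geq0$ with $K\geq1$ on $B(0,2)$ and Fourier support in $B(0,1)$, and set
\[
f:=\sum_iK((\cdot-x_i)/r).
\]
Then $\mathbf 1_{E_l}\leq f\leq C$ and $\|f\mid L_1\|\leq Cr^{n-\alpha}$. The Fourier support of $f$ lies in $B(0,2^l)$, and so \eqref{pieces} gives
\[
\mu_t(E_l)\leq\sum_{j\leq l}\int f\,(|g_j|+|b_j|)\,dx
\leq Cr^{(\alpha'-\alpha)/2}+C\sum_{j\geq0}\min\big\{2^{-j\gamma_*/1000},\,2^{jn}r^{n-\alpha}\big\}.
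\]
The right-hand side is bounded by a constant times a positive power of $r$. By the Borel--Cantelli lemma, $\mu_t$-almost every $x$ satisfies $\mu_t(B(x,2^{-l}))\leq2^{-l\alpha}$ for all large $l$. The mass distribution principle shows that $\mu_t$ vanishes on sets of dimension less than $\alpha$.

\step4 Proof of (iii). Let $\beta>n/\kappa$ and $\|f\mid L_2\|=1$, and let $\mathcal F$ be the unitary Fourier transform. Hirschman's entropy inequality \cite{hirschman}, followed by Jensen's inequality, gives
\[
\int|f|^2\log|f|^2\leq-\int|\mathcal Ff|^2\log|\mathcal Ff|^2\leq\beta\int\psi\,|\mathcal Ff|^2+\log\int e^{-\beta\psi}.
\]
This is a defective logarithmic Sobolev inequality for the symmetric Markov semigroup $(P_t)$. By Gross's theorem, see \cite{gross} and \cite[Section 2.2]{davies}, $P_s:L_p\to L_q$ is bounded whenever $q-1=(p-1)e^{4s/\beta}>0$.

Take $s=\frac14\beta\log2$, which is less than $t$ if $\beta$ is close to $n/\kappa$. For $1<q\leq2$ we have $p=(q+1)/2$. Applying $P_s$ to the kernel of $\phi_j(D)$ yields
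\[
\|\phi_j(D)\mu_s\mid L_q\|\leq C2^{jn(q-1)/(q+1)}.
\]
The operator $(\phi_{j-1}+\phi_j+\phi_{j+1})(D)P_{t-s}$ has norm $O(1)$ on $L_1$ and at most $2^{-j\kappa(t-s)+o(j)}$ on $L_2$. By interpolation,
\[
\limsup_{j\to\infty}\frac1j\log_2\|\phi_j(D)\mu_t\mid L_q\|\leq\frac{q-1}q\Big(\frac{nq}{q+1}-2\kappa(t-s)\Big).
\]
Since $\kappa t>\frac14(1+\log2)n$, this is negative for $q$ close to $1$ and $\beta$ close to $n/\kappa$. We pass from $L_q$ to $L_1$ as in \eqref{local}.
\end{proof}

It remains to show that the order $\gamma\log(n/\gamma)$ in Theorem~\ref{thm-below}(i) is optimal.

\begin{proposition}
There is an absolute constant $C$ such that, for every $0<\gamma\leq n$, some symmetric infinitely divisible law on $\R^n$ has characteristic function $O(|\xi|^{-\gamma})$ and is carried by a set of Hausdorff dimension at most $C\gamma\log(en/\gamma)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{sample} to $\psi=\frac n2\log(1+|\xi|^2)$ with $\eta=1/4$, so that $m=2^{-10}$. Let $\mu$ have characteristic function $e^{-tm\Phi}$ with $t=2\gamma/n$. It has the required decay. Average the bound $m\Phi\leq\frac54\psi+O(1)$ against a centred Gaussian law with covariance $r^{-2}I$. Since $1-e^{-x/2}\geq\frac13(1\wedge x)$, we obtain for small $r$
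\[
m\sum_j1\wedge(|y_j|/r)^2\leq4n\ell,\qquad\ell:=\log(1/r).
\]
In particular, only $K\leq4n\ell/m$ of the points $y_j$ lie outside $B(0,r)$.

The number of jumps $\pm y_j$ coming from these points is Poisson with mean at most $8\gamma\ell$. It exceeds $N:=\lceil24\gamma\ell\rceil$ with probability at most $r^\gamma$. The number of possible sums of at most $N$ such jumps is bounded by
\[
\binom{2K+N}N\leq\big(e(1+2K/N)\big)^N\leq r^{-C'\gamma\log(en/\gamma)}
\]
for small $r$, with an absolute $C'$. The remaining jumps contribute a centred random vector with second moment at most $8\gamma r^2\ell$.

By Chebyshev's inequality, $\mu$ is therefore carried by $r^{-C'\gamma\log(en/\gamma)}$ balls of radius $\sqrt r$, up to a mass of at most $r^\gamma+8\gamma r\ell$. The Borel--Cantelli lemma along $r=2^{-i}$ proves the claim with $C=2C'$.
\end{proof}

Combining Theorem~\ref{thm-below} with Theorem~\ref{thm-converse} for $\psi=\frac\kappa2\log(1+|\xi|^2)$, we can locate the onset of caloric smoothing.

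\begin{corollary}
There are absolute constants $0<c<\vartheta<1/2$ with the following property. For $t>\vartheta n/\kappa$, every semigroup on $\R^n$ with $\kappa(\psi)\geq\kappa$ satisfies \eqref{caloric} for some $u>0$. On the other hand, some semigroup with $\kappa(\psi)\geq\kappa$ has singular laws for all $t\leq cn/\kappa$.
\end{corollary}

\begin{remark}
These results describe what follows from bounds on the exponent. They do not characterize absolute continuity of an individual infinitely divisible law. We also do not know the optimal value of $\vartheta$, or whether the logarithmic term in \eqref{sandwich} can be removed, at the cost of a larger multiplicative constant, when $\tau(\psi)=\infty$.
\end{remark}

\end{document}
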